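\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cL{{\mathcal L}}

\begin{document}

\title[Green's function in a wedge by the method of images]{Asymptotics of the Green's function of a reflected Brownian motion in a wedge by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franceschi, Kourkova and Petit expanded to all orders the Green's function of an obliquely reflected Brownian motion whose drift points into a wedge. We give a short proof of their theorem, including the positivity of the leading constants.

We first use It\^o's formula to write the Green's function as the Bessel potential of a source carried by the starting point and one edge, together with its images in the other edge. A single application of Laplace's method then gives the expansion. The same formula yields the asymptotics along the edges and across the critical directions.
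\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}

Obliquely reflected Brownian motion in a wedge goes back to \cite{HR,VW} and arises as a heavy traffic limit of queueing networks. When the drift points into the wedge the process is transient, and one asks how its Green's function behaves at infinity. Ernst and Franceschi \cite{EF} answered the corresponding question for a half-plane. Franceschi, Kourkova and Petit \cite{FKP} then treated every convex wedge.

Their proof, the only one we know of, follows the analytic approach of Malyshev \cite{Ma}, which was adapted to Brownian motion in \cite{FK} and is surveyed in \cite{Fr}. It continues two unknown Laplace transforms through a kernel functional equation and locates their poles. It then inverts a double Laplace transform and moves three contours onto paths of steepest descent, built with a parameter-dependent Morse lemma. Separate arguments, one of them Tauberian, show that the constants do not vanish.

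In this article we prove the same theorem without these steps. The starting observation is that, on either side of the drift, only one edge affects the form of the asymptotics. We take this edge into account exactly, through the Green's function of a half-plane. About the other edge we need only one soft fact: its occupation measure has some exponential moment.

Several of the ingredients have a history. Harrison suggested attacking the stationary problem in the quadrant by assembling half-plane problems; his proposal is quoted in the introduction of \cite{EF}. For random walks, Green's functions are compared with those of simpler walks in \cite{Ig,IKR}. Lines of images are classical for Robin and oblique boundary conditions, see \cite{Po,Ke} and \cite[\S 6.7]{GT}. Lemma~\ref{lem:far} is a far-field expansion of the kind familiar in scattering theory \cite{Ka}, here for sources with unbounded support. Two ideas come from \cite{FKP} itself: the sign argument of Lemma~\ref{lem:mom}(a), and the use, for positivity, of a function that is bounded on one edge but not in the wedge. No result of \cite{FKP} or \cite{EF} is used.

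\subsection*{Main results}

For $t\in\C$ put $e_t=(\cos t,\sin t)$; the dot product is extended bilinearly to $\C^2$. Let $\beta\in(0,\pi)$ and let $S=\{\rho e_\omega:\rho\ge0,\ 0\le\omega\le\beta\}$ be the wedge with edges $S_0=\R_+e_0$ and $S_\beta=\R_+e_\beta$. The reflection vectors and the drift are
\[
R=e_\delta,\qquad R'=e_{\beta-\varepsilon},\qquad \mu=|\mu|e_\theta\neq0,
\]
where $\delta,\varepsilon\in(0,\pi)$, $\delta+\varepsilon<\beta+\pi$ and $\theta\in(0,\beta)$. The reflected Brownian motion started at $z_0\in S$ is the continuous adapted $S$-valued process
\[
Z_t=z_0+B_t+\mu t+RL_t+R'L'_t .
\]
Here $B$ is a standard planar Brownian motion for the underlying filtration. The processes $L$ and $L'$ are continuous, nondecreasing, start at $0$, and increase only when $Z\in S_0$ and $Z\in S_\beta$ respectively. The process exists and is unique in law \cite{TW}.

The Green's function $g$ is the density of the measure $A\mapsto\E\int_0^\infty\mathbf 1_A(Z_t)\,dt$. We take the version that is continuous on $S\setminus\{0,z_0\}$, which Proposition~\ref{prop:rep} provides. Define the critical directions
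\[
\omega^*=\theta-2\delta,\qquad \omega^{**}=\theta+2\varepsilon,
\]
and, for $z=\rho e_\omega$, the two plane waves
\begin{equation}\label{eq:waves}
\begin{aligned}
\Pi^*(z)&=e^{-|\mu|(e_{\omega^*}-e_\theta)\cdot z}=e^{-2\rho|\mu|\sin\delta\,\sin(\theta-\delta-\omega)},\\
\Pi^{**}(z)&=e^{-|\mu|(e_{\omega^{**}}-e_\theta)\cdot z}=e^{-2\rho|\mu|\sin\varepsilon\,\sin(\omega-\theta-\varepsilon)}.
\end{aligned}
\end{equation}
The main result is \cite[Theorem~1]{FKP}, which we state in a uniform form.

\begin{theorem}[Expansion to all orders]\label{thm1}
There are constants $c^*,c^{**}>0$ and continuous functions $c_0,c_1,\dots$ on $\Omega=[0,\beta]\setminus\{\omega^*,\omega^{**}\}$ with the following property. For every $n\ge 0$, as $\rho\to\infty$, uniformly for $\omega$ in compact subsets of $\Omega$, and with $z=\rho e_\omega$,
\begin{equation}\label{eq:main}
g(z)=c^*\Pi^*(z)\mathbf 1_{\omega<\omega^*}+c^{**}\Pi^{**}(z)\mathbf 1_{\omega>\omega^{**}}
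+\frac{e^{-2\rho|\mu|\sin^2\frac{\omega-\theta}{2}}}{\sqrt\rho}
\left(\sum_{k=0}^n\frac{c_k(\omega)}{\rho^k}+O(\rho^{-n-1})\right).
\end{equation}
Moreover $c_0(\omega)>0$ for $\omega\in(0,\beta)\cap(\omega^*,\omega^{**})$.
\end{theorem}

Letting $\omega\to\omega_0$ with $\omega^*<\omega_0<\omega^{**}$, $\omega_0<\omega^*$ or $\omega_0>\omega^{**}$ gives the three cases of \cite{FKP}. The constants $c_0$ and $c^*$ are given in \eqref{eq:A} and \eqref{eq:cstar}. A linear change of variables extends the theorem to any nondegenerate covariance matrix, and in particular to the quadrant.

\begin{rem}[A correction to the printed exponents]
In the arXiv version of \cite{FKP}, the plane waves of Theorem~1 are printed with $\sin^2(\omega+\delta-\theta)$ and $\sin^2(\omega-\varepsilon-\theta)$ in place of the products of sines in \eqref{eq:waves}. This is a slip in the passage to polar coordinates (Proposition~11.3 there). The quadrant statement, \cite[Theorem~4]{FKP}, has exponents that are linear in $z$, and they transform into \eqref{eq:waves}. The printed and the corrected exponents agree at $\omega=\omega^*$ and $\omega=\omega^{**}$ respectively.
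\end{rem}

The two companion theorems of \cite{FKP} follow with little extra work. We state them for $S_0$ and $\omega^*$; the statements for $S_\beta$ and $\omega^{**}$ are symmetric. As in \cite{FKP}, we leave aside the case where $\omega\to0$ and $\omega^*=0$. Here $\sim$ means that the ratio of the two sides tends to $1$.

\begin{theorem}[Near an edge]\label{thm2}
Suppose that $\omega^*\ne0$, and let $\rho\to\infty$ and $\omega\to0$. Then $c_0(\omega)=c'\omega+O(\omega^2)$ and $c_1(\omega)\to c''$, where $|\mu|\,(\cos(\theta-\delta)-\cos\delta)\,c''=c'\sin\delta$.
\begin{itemize}
\item If $\omega^*<0$, then $c',c''>0$ and
$g(\rho e_\omega)\sim e^{-2\rho|\mu|\sin^2\frac{\omega-\theta}{2}}\rho^{-1/2}\,(c'\omega+c''/\rho)$.
\item If $\omega^*>0$, then $g(\rho e_\omega)\sim c^*\Pi^*(\rho e_\omega)$.
\end{itemize}
\end{theorem}

Write $\Phi(x)=\frac2{\sqrt\pi}\int_0^xe^{-u^2}du$.

\begin{theorem}[Near a critical direction]\label{thm3}
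Suppose that $\omega^*>0$, and let $\rho\to\infty$ and $\omega\to\omega^*$ at arbitrary rates. Then
\[
g(\rho e_\omega)\sim\frac{c^*}2\,\Pi^*(\rho e_\omega)\left(1-\Phi\Big(\sqrt{2\rho|\mu|}\,\sin\frac{\omega-\omega^*}2\Big)\right),
\qquad
c_0(\omega)\sim\frac{c^*}{\sqrt{2\pi|\mu|}\,(\omega-\omega^*)}.
\]
\end{theorem}

This one formula contains all the regimes of \cite[Theorem~3]{FKP}. If $\rho(\omega-\omega^*)^2\to c\in[0,\infty]$, the factor multiplying $c^*\Pi^*$ tends to $\frac12(1\pm\Phi(\sqrt{c|\mu|/2}))$, with the plus sign for $\omega<\omega^*$. When $c=\infty$ and $\omega>\omega^*$, the estimate $1-\Phi(x)\sim e^{-x^2}/(x\sqrt\pi)$ gives back the term $k=0$ of \eqref{eq:main}.

\subsection*{Plan and strategy of proof}

Section~\ref{sec:mom} shows that the occupation measure of $S_\beta$ has an exponential moment and gives a positivity criterion. Section~\ref{sec:images} writes $g$ as a potential, minus its mirror image, plus a half-line of images. Section~\ref{sec:main} expands such potentials and proves Theorem~\ref{thm1}. For $\omega>\omega^*$ the expansion applies to the half-line directly. For $\omega<\omega^*$ it applies to the opposite half-line, and the two halves add up to an exact plane wave. Sections~\ref{sec:edge} and~\ref{sec:crit} deduce Theorems~\ref{thm2} and~\ref{thm3}.

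\section{The boundary Green's measure}\label{sec:mom}

\subsection*{Reductions and notation}

The process $|\mu|Z_{t/|\mu|^2}$ has drift $e_\theta$, and its Green's function $g_1$ satisfies $g(z)=g_1(|\mu|z)$. So we assume from now on that $\mu=e_\theta$.

Reflection in the bisector of $S$ changes $(\omega,\theta,\delta,\varepsilon)$ into $(\beta-\omega,\beta-\theta,\varepsilon,\delta)$ and exchanges the two critical directions. It is therefore enough to treat $\omega\in[0,\theta]$. The coefficients obtained on $[0,\theta]$ and on $[\theta,\beta]$ agree at $\theta$, because an asymptotic expansion is unique.

The letters $c,C$ denote positive constants that may change from line to line. We write $\cL=\frac12\Delta+\mu\cdot\nabla$ and $\partial_v=v\cdot\nabla$. The stopping times $T_N=\inf\{t:t+|Z_t|+L_t+L'_t\ge N\}$ increase to infinity. The distance from $Z_t$ to the line carrying an edge is a continuous semimartingale with quadratic variation $t$. By the occupation times formula, $Z$ thus spends zero time on $\partial S$.

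Define a measure $H$ on $S_\beta$ and a linear functional $\Lambda$ by
\[
H(A)=\E\int_0^\infty\mathbf 1_A(Z_t)\,dL'_t,\qquad
\Lambda f=f(z_0)+\int\partial_{R'}f\,dH .
\]

\subsection*{Moments and positivity}

\begin{lemma}[Exponential moments]\label{lem:mom}
\
\begin{itemize}
\item[(a)] For every $b>0$, $\E\int_0^\infty e^{-b|Z_t|}(dt+dL_t)<\infty$.
\item[(b)] For some $\eta>0$, $\int e^{\eta|w|}H(dw)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\in\R^2$ let $\gamma(p)=\frac12|p|^2+\mu\cdot p$. It\^o's formula gives
\begin{equation}\label{eq:ito}
0\le\E\, e^{p\cdot Z_{T_N}}=e^{p\cdot z_0}+\E\int_0^{T_N}e^{p\cdot Z_t}\big(\gamma(p)\,dt+p\cdot R\,dL_t+p\cdot R'\,dL'_t\big).
\end{equation}

(a) Any two of the angles $\theta$, $\delta$, $\beta-\varepsilon$ differ by less than $\pi$. Hence some unit vector $v$ has a positive dot product with each of $\mu$, $R$, $R'$. For $p=-bv$ with $b>0$ small, the three coefficients in \eqref{eq:ito} are negative. The three integrals are then bounded uniformly in $N$, and $e^{-b|Z_t|}\le e^{p\cdot Z_t}$.

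(b) The inner normal $v=e_{\beta-\pi/2}$ to $S_\beta$ has a positive dot product with each of $\mu$, $R'$, $e_0$. Take $p=-bv+\eta e_\beta$, first with $b>0$ small and then with $\eta>0$ small, so that $\gamma(p)$, $p\cdot R'$ and $p\cdot e_0$ are negative. By \eqref{eq:ito},
\[
|p\cdot R'|\int e^{\eta|w|}H(dw)\le e^{p\cdot z_0}+|p\cdot R|\;\E\int_0^\infty e^{-|p\cdot e_0||Z_t|}\,dL_t,
\]
and the right side is finite by (a).
\end{proof}

\begin{lemma}[Positivity]\label{lem:pos}
Let $h$ be smooth on $\R^2$, with $\cL h=0$, and with $\partial_Rh=0$ on $S_0$. Suppose that $h$ is nonnegative and unbounded on $S$, and that $h$ and $\nabla h$ are bounded on $S_\beta$. Then $\Lambda h>0$.
\end{lemma}

\begin{proof}
The finite variation part of $h(Z_t)$ is $\int_0^t\partial_{R'}h(Z_s)\,dL'_s$. As $H$ is finite, $\Lambda h=\lim_N\E\,h(Z_{T_N})$. Let $M=\sup_{S_\beta}h$. The process $L'$ does not increase while $h(Z)>M$, so by Tanaka's formula $(h(Z_{t\wedge T_N})-M)^+$ is a bounded submartingale. Choose a closed disc in the interior of $S$ on which $h\ge M+1$, and let $T$ be its hitting time. Then
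\[
\E\,h(Z_{T_N})\ge\E\,(h(Z_{T_N})-M)^+\ge\E\,(h(Z_{T\wedge T_N})-M)^+\ge\P(T\le T_N),
\]
so $\Lambda h\ge\P(T<\infty)$. This probability is positive. Indeed, there is a time $t$ at which $Z_t$ is almost surely in the interior of $S$. From then on $Z$ moves as a Brownian motion with drift until it meets $\partial S$, and such a motion reaches the disc first with positive probability.
\end{proof}

\section{The Green's function as a sum of images}\label{sec:images}

\subsection*{The Bessel kernel}

For $x\in\R^2\setminus\{0\}$ let
\[
K(x)=K_0(|x|)=\int_0^\infty e^{-t/2-|x|^2/(2t)}\,\frac{dt}{2t},
\]
so that $K/(2\pi)$ is the fundamental solution of $1-\Delta$. We recall three classical facts. First, for a polynomial $P$, a real $\tau$ and $e_\tau\cdot x>0$,
\begin{equation}\label{eq:somm}
P(\nabla)K(x)=\frac12\int_\R P(-e_{\tau+iu})\,e^{-e_{\tau+iu}\cdot x}\,du .
\end{equation}
For $P=1$ and $x=|x|e_\tau$ this is the substitution $t=|x|e^u$. Translating the line of integration gives the other values of $x$, and differentiating gives the other polynomials.

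Second, since $\Re\, e_{\tau+iu}=e_\tau\cosh u$, taking for $\tau$ the direction of $x$ shows that for every $r_0>0$,
\begin{equation}\label{eq:bound}
|P(\nabla)K(x)|\le Ce^{-|x|}\qquad(|x|\ge r_0).
\end{equation}

Third, for $|\kappa|<1$ and $d>0$, a Gaussian integration in $s$ leaves the resolvent of linear Brownian motion:
\begin{equation}\label{eq:line}
\int_\R e^{\kappa s}K(s,d)\,ds=\pi\int_0^\infty\frac{e^{-(1-\kappa^2)t/2-d^2/(2t)}}{\sqrt{2\pi t}}\,dt=\frac{\pi\, e^{-d\sqrt{1-\kappa^2}}}{\sqrt{1-\kappa^2}} .
\end{equation}

\subsection*{The representation}

Write $\bar z=(z_1,-z_2)$, and from now on let $\kappa=\mu\cdot R=\cos(\theta-\delta)$. For $x\notin S_\beta\cup\{z_0\}$ define
\begin{equation}\label{eq:U}
U(x)=\Lambda\big[w\mapsto e^{-\mu\cdot w}K(x-w)\big]=(K*\nu_0)(x)+(Q(\nabla)K*\nu_1)(x).
\end{equation}
Here $\nu_0$ is the mass $e^{-\mu\cdot z_0}$ at $z_0$, $\nu_1(dw)=e^{-\mu\cdot w}H(dw)$, and $Q(p)=-R'\cdot(p+\mu)$. For an interval $J\subset\R$ put
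\[
W_J(x)=\int_Je^{-\kappa s}\,\partial_2U(x-sR)\,ds ,
\]
where $\partial_2$ is the derivative in the second coordinate.

\begin{prop}[Method of images]\label{prop:rep}
The Green's measure has a density $g$ which is continuous on $S\setminus(S_\beta\cup\{z_0\})$ and is given there by
\begin{equation}\label{eq:rep}
\pi e^{-\mu\cdot z}g(z)=U(z)-U(\bar z)+2\sin\delta\;W_{(0,\infty)}(\bar z).
\end{equation}
\end{prop}

Exchanging the edges shows that $g$ extends continuously to $S\setminus\{0,z_0\}$.

\begin{proof}
For $z$ in the interior of $S$, consider the half-plane Green's function
\[
G(w,z)=\frac{e^{\mu\cdot(z-w)}}{\pi}\left(K(z-w)-K(\bar z-w)+2\sin\delta\int_0^\infty e^{-\kappa s}\,\partial_2K(\bar z-w-sR)\,ds\right).
\]
We have $\mu\cdot y+|y|\ge c|y|$ on the closed upper half-plane, and $|w+sR|\ge c(|w|+s)$ for $w\in S$ and $s\ge0$. Hence
\begin{equation}\label{eq:decay}
e^{-\mu\cdot w-\kappa s}\,e^{-|w+sR|}\le e^{-c(|w|+s)}\qquad(w\in S,\ s\ge0).
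\end{equation}
Together with \eqref{eq:bound} and the finiteness of $H$, this justifies the differentiations and changes of order of integration below. It also shows that the right side of \eqref{eq:rep} is continuous on the stated set, and that it equals $\pi e^{-\mu\cdot z}\Lambda G(\cdot,z)$ for interior points $z\neq z_0$.

We check that $\partial_RG(\cdot,z)=0$ on $S_0$. This means that $\partial_R-\kappa$, acting on $w$, annihilates the bracket there. The difference of the first two terms vanishes on $S_0$, and $\partial_2K$ is odd in the second coordinate. So this difference contributes $2\sin\delta\,\partial_2K(\bar z-w)$. The third term contributes
\[
2\sin\delta\int_0^\infty\frac{d}{ds}\Big(e^{-\kappa s}\,\partial_2K(\bar z-w-sR)\Big)ds=-2\sin\delta\,\partial_2K(\bar z-w),
\]
and the two contributions cancel.

Now let $\psi$ be smooth with compact support in the interior of $S$, and let $F(w)=\int G(w,z)\psi(z)\,dz$. The function $F$ is smooth near $S$, and $\partial_RF=0$ on $S_0$. By \eqref{eq:decay}, $|F(w)|+|\nabla F(w)|\le Ce^{-c|w|}$ on $S$. Moreover $\cL F=-\psi$ on $S$, because $\cL(e^{-\mu\cdot w}f)=\frac12e^{-\mu\cdot w}(\Delta-1)f$ and all the images lie below the horizontal axis. It\^o's formula gives
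\[
\E F(Z_t)=F(z_0)-\E\int_0^t\psi(Z_s)\,ds+\E\int_0^t\partial_{R'}F(Z_s)\,dL'_s .
\]
By Lemma~\ref{lem:mom}(a), the left side tends to $0$ along a sequence $t\to\infty$. Therefore
\[
\E\int_0^\infty\psi(Z_s)\,ds=\Lambda F=\int\psi(z)\,\Lambda G(\cdot,z)\,dz .
\]
Since the Green's measure does not charge $\partial S$, the proposition follows.
\end{proof}

\section{Asymptotics of potentials and main theorem}\label{sec:main}

\begin{lemma}[Far field of a potential]\label{lem:far}
Let $P$ be a polynomial, $\nu$ a positive measure on $\R^2$, and $I$ a compact interval. Suppose that
\begin{itemize}
\item[(i)] $\sup_{\omega\in I}\int e^{e_\omega\cdot y+\eta|y|}\,\nu(dy)<\infty$ for some $\eta>0$;
\item[(ii)] for all large $\rho$ and all $\omega\in I$, the point $\rho e_\omega$ is at distance at least $1$ from the support of $\nu$.
\end{itemize}
Then the \emph{amplitude} $A(t)=P(-e_t)\int e^{e_t\cdot y}\nu(dy)$ is holomorphic near $I$, and for every $n$, uniformly in $\omega\in I$,
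\[
(P(\nabla)K*\nu)(\rho e_\omega)=\sqrt{\frac\pi{2\rho}}\;e^{-\rho}\left(\sum_{k=0}^n\frac{A_k(\omega)}{\rho^k}+O(\rho^{-n-1})\right).
\]
Each $A_k$ is a universal linear combination of the even derivatives of $A$. In particular $A_0=A$ and $A_1=-\frac12A''-\frac18A$.
\end{lemma}

\begin{proof}
Choose $u_0>0$ such that $|e_t-e_\omega|\le\eta/2$ whenever $\omega\in I$, $t\in\C$ and $|t-\omega|\le2u_0$. For such $t$ we have $|e^{e_t\cdot y}|\le e^{e_\omega\cdot y+\eta|y|/2}$, so $A$ is holomorphic. Let $z=\rho e_\omega$ and
\[
D(y)=P(\nabla)K(z-y)-\frac12\int_{-u_0}^{u_0}P(-e_{\omega+iu})\,e^{-e_{\omega+iu}\cdot(z-y)}\,du .
\]
We claim that $|D(y)|\le Ce^{-(1+c)\rho}\,e^{e_\omega\cdot y+\eta|y|}$ on the support of $\nu$, for large $\rho$.

If $|y|\le\rho/2$, then $d=e_\omega\cdot(z-y)\ge\rho/2$, and $D(y)$ is the part $|u|>u_0$ of the integral \eqref{eq:somm}. Thus
\[
|D(y)|\le Ce^{-d\cosh u_0}\le Ce^{-\rho+e_\omega\cdot y}\,e^{-(\cosh u_0-1)\rho/2}.
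\]
If $|y|>\rho/2$, each of the two terms of $D(y)$ is at most $Ce^{-\rho+e_\omega\cdot y+\eta|y|/2}$ in modulus. For the first this follows from (ii) and \eqref{eq:bound}, and for the second from $e_{\omega+iu}\cdot z=\rho\cosh u\ge\rho$. Since $\eta|y|/2\le\eta|y|-\eta\rho/4$, the claim is proved.

Integrating against $\nu$ and using (i), we obtain
\[
(P(\nabla)K*\nu)(z)=\frac12\int_{-u_0}^{u_0}e^{-\rho\cosh u}A(\omega+iu)\,du+O(e^{-(1+c)\rho}).
\]
With $v=2\sinh(u/2)$, the integrand becomes $e^{-\rho}e^{-\rho v^2/2}A(\omega+iu(v))(1+v^2/4)^{-1/2}\,dv$. Expand the last two factors in powers of $v$, with a remainder $O(v^{2n+2})$ that is uniform in $\omega$, and integrate against the Gaussian. The odd powers contribute nothing, and the even powers give the stated expansion.
\end{proof}

We shall use the exponentials $f_t(w)=e^{(e_t-\mu)\cdot w}$, which satisfy $\cL f_t=0$, and the function
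\begin{equation}\label{eq:lambda}
\lambda(t)=\kappa-\cos(t+\delta)=2\sin\frac{t+\theta}2\,\sin\frac{t-\omega^*}2 .
\end{equation}
For $t\in[0,\theta]$, $\lambda(t)$ has the sign of $t-\omega^*$. Note also that
\begin{equation}\label{eq:ids}
\partial_Rf_{-t}=-\lambda(t)f_{-t},\qquad\lambda(t)-\lambda(-t)=2\sin\delta\sin t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $I\subset[0,\theta]\setminus\{\omega^*\}$ be a compact interval, and let $z=\rho e_\omega$ with $\omega\in I$. We expand the three terms of \eqref{eq:rep}.

\smallskip
\emph{Step 1: the source and its mirror image.} For $|t|\le\theta$ we have $\cos(\beta-t)\le\cos(\beta-|t|)\le\cos(\beta-\theta)$, that is,
\begin{equation}\label{eq:fle1}
f_t\le1\quad\text{on }S_\beta .
\end{equation}
By Lemma~\ref{lem:mom}(b), the measures $\nu_0,\nu_1$ in \eqref{eq:U} therefore satisfy (i) on $[-\theta,\theta]$. They satisfy (ii) because $\theta<\beta<\pi$. So Lemma~\ref{lem:far} expands $U(z)$ and $U(\bar z)$. The amplitude of $U$ is
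\[
a(t)=f_t(z_0)+R'\cdot(e_t-\mu)\int f_t\,dH=\Lambda f_t .
\]

The function $W_J$ has the same form as $U$. The polynomials are multiplied by $p_2$, and each $\nu_j$ is convolved with the image of $\mathbf 1_J(s)e^{-\kappa s}ds$ under $s\mapsto sR$. In the direction $-\omega$ of $\bar z$, this convolution multiplies the integral in (i) by at most $\int_Je^{-s\lambda(\omega)+\eta|s|}ds$. When (i) holds, the amplitude of $W_J$ at $-t$ is
\begin{equation}\label{eq:ampW}
a(-t)\,\sin t\int_Je^{-s\lambda(t)}\,ds .
\end{equation}

\smallskip
\emph{Step 2: the line of images for $\omega>\omega^*$.} Here $\lambda>0$ on $I$, so (i) holds for $J=(0,\infty)$ and small $\eta$. The supports lie within distance $|z_0|$ of the cone spanned by $e_\beta$ and $e_\delta$. The directions of this cone lie in $(0,\pi)$, whereas $-\omega\in[-\theta,0]$, so (ii) holds too. Lemma~\ref{lem:far} thus expands $W_{(0,\infty)}(\bar z)$, with amplitude $a(-t)\sin t/\lambda(t)$.

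\smallskip
\emph{Step 3: the line of images for $\omega<\omega^*$.} Here $2\delta<\theta$ and $\lambda<0$ on $I$. We write
\[
W_{(0,\infty)}=W_\R-W_{(-\infty,0)} .
\]
Now (i) holds for $J=(-\infty,0)$. The supports lie within distance $|z_0|$ of the cone spanned by $e_\beta$ and $-e_\delta$, whose directions fill $[\beta,\pi+\delta]$. As $\omega+\delta<\pi$, the direction $2\pi-\omega$ of $\bar z$ lies in $(\pi+\delta,2\pi]$, and (ii) holds. By \eqref{eq:ampW}, Lemma~\ref{lem:far} expands $-W_{(-\infty,0)}(\bar z)$ with the same amplitude $a(-t)\sin t/\lambda(t)$ as in Step~2.

The full line can be computed exactly. Let $m=e_{\delta-\pi/2}$, a unit normal to $R$. Since $\sqrt{1-\kappa^2}=\sin(\theta-\delta)$ and $\kappa R+\sin(\theta-\delta)\,m=e_{-\omega^*}$, formula \eqref{eq:line} reads
\[
\int_\R e^{-\kappa s}K(x-sR)\,ds=\frac{\pi}{\sin(\theta-\delta)}\,e^{-e_{-\omega^*}\cdot x}\qquad(m\cdot x>0).
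\]
We have $m\cdot\bar z=\rho\sin(\omega+\delta)$ and $m\cdot e_\beta=-\sin(\beta-\delta)<0$. So for large $\rho$, this formula and its derivatives apply to $x=\bar z-w$ for all $w\in S_\beta\cup\{z_0\}$. Both halves of $W_\R(\bar z)$ converge absolutely as integrals in $(s,w)$, and Fubini's theorem gives
\begin{equation}\label{eq:cstar}
2\sin\delta\;W_\R(\bar z)=\pi c^*e^{-e_{\omega^*}\cdot z},\qquad
c^*=\frac{2\sin\delta\,\sin\omega^*}{\sin(\theta-\delta)}\,\Lambda f_{-\omega^*}.
\end{equation}

\smallskip
\emph{Step 4: the expansion.} Insert Steps 1--3 into \eqref{eq:rep} and use $\rho-\mu\cdot z=2\rho\sin^2\frac{\omega-\theta}2$. We obtain \eqref{eq:main} with $c_k=A_k/\sqrt{2\pi}$, where the total amplitude is
\begin{equation}\label{eq:A}
A(t)=\sqrt{2\pi}\,c_0(t)=\Lambda h_t,\qquad h_t=f_t-f_{-t}+\frac{2\sin\delta\,\sin t}{\lambda(t)}\,f_{-t}.
\end{equation}
The $c_k$ are continuous on $I$, since $A$ is holomorphic near $I$.

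\smallskip
\emph{Step 5: positivity.} If $\omega^*\le0$, the constant $c^*$ plays no role. If $\omega^*>0$, then $\partial_Rf_{-\omega^*}=0$ by \eqref{eq:ids}. The positive function $f_{-\omega^*}$ is unbounded on $S_0$ because $\cos\omega^*>\cos\theta$, and it is bounded on $S_\beta$, together with its gradient, by \eqref{eq:fle1}. Lemma~\ref{lem:pos} gives $c^*>0$.

Next let $\max(0,\omega^*)<\omega<\theta$. We have $f_\omega\ge f_{-\omega}$ on $S$, with equality on $S_0$. Hence $h_\omega$ is positive on $S$ and unbounded on $S_0$, and \eqref{eq:ids} shows that $\partial_Rh_\omega=0$ on $S_0$. By \eqref{eq:fle1}, Lemma~\ref{lem:pos} applies again and $c_0(\omega)>0$. Finally $\lambda(\theta)=2\sin\theta\sin\delta$, so $h_\theta=f_\theta=1$ and $c_0(\theta)=1/\sqrt{2\pi}$.
\end{proof}

\section{Asymptotics near an edge}\label{sec:edge}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The expansion \eqref{eq:main} is uniform up to $\omega=0$, so only the coefficients need to be examined. By \eqref{eq:ids} and \eqref{eq:A}, the function
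\[
\lambda(t)A(t)=\lambda(t)a(t)-\lambda(-t)a(-t)
\]
is odd. As $\lambda(0)\neq0$ and $\lambda'(0)=\sin\delta$, it follows that $A(0)=0$ and $\lambda(0)A''(0)+2\sin\delta\,A'(0)=0$. Therefore
\[
c'=\frac{A'(0)}{\sqrt{2\pi}},\qquad c''=-\frac{A''(0)}{2\sqrt{2\pi}}=\frac{\sin\delta}{\lambda(0)}\,c' .
\]

If $\omega^*<0$, then $\lambda(0)>0$. By Lemma~\ref{lem:mom}(b) we may differentiate under $\Lambda$, so $A'(0)=\Lambda h$ with
\[
h(w)=\partial_th_t(w)\big|_{t=0}=2\Big(w_2+\frac{\sin\delta}{\lambda(0)}\Big)f_0(w).
\]
Since $f_0$ grows exponentially on $S_0$ and decays exponentially on $S_\beta$, Lemma~\ref{lem:pos} applies to $h$. Hence $c',c''>0$. The bracket in \eqref{eq:main} is $c'\omega+c''/\rho+O(\omega^2+\omega/\rho+\rho^{-2})$, which proves the first case.

If $\omega^*>0$, the plane wave dominates because $\cos(\omega-\omega^*)\to\cos\omega^*<1$.
\end{proof}

When $\omega^*>0$ the same relation gives $c'c''\le0$. So the nonnegativity of these two constants, mentioned in \cite[Theorem~2]{FKP}, should be read as referring to the case $\omega^*<0$.

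\section{Asymptotics near a critical direction}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The behaviour of $c_0$ follows from \eqref{eq:cstar}, \eqref{eq:A} and $\lambda'(\omega^*)=\sin(\theta-\delta)$.

Let $z=\rho e_\omega$. Write $\bar z-sR=re_{-\varphi}$, where $r$ and $\varphi$ depend on $s\ge0$, and put $\xi_s=\sqrt{2r}\,\sin\frac{\varphi-\omega^*}2$. We have $e_{-\omega^*}\cdot R=\kappa$, $dr/ds=-\cos(\varphi+\delta)$ and $r\,d\varphi/ds=\sin(\varphi+\delta)$. It follows that
\begin{equation}\label{eq:xi}
\kappa s+r=e_{\omega^*}\cdot z+\xi_s^2,\qquad
\frac{d\xi_s}{ds}=\frac1{\sqrt{2r}}\,\sin\Big(\delta+\frac{\varphi+\omega^*}2\Big).
\end{equation}
We must show that the right side of \eqref{eq:rep} is equivalent to
\[
M=\sqrt\pi\,c^*e^{-e_{\omega^*}\cdot z}\int_{\xi_0}^\infty e^{-\xi^2}d\xi .
\]
By \eqref{eq:xi} at $s=0$, $M\ge ce^{-\rho}/(1+|\xi_0|)$. As $\xi_0=o(\sqrt\rho)$, the terms $U(z)$ and $U(\bar z)$, which are $O(\rho^{-1/2}e^{-\rho})$, are $o(M)$. Fix a small $\zeta>0$ and split $W_{(0,\infty)}$ at $s=\zeta\rho$.

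For $s\le\zeta\rho$ we eventually have $r\ge\rho/2$ and $\varphi=\omega^*+O(\zeta)$. Lemma~\ref{lem:far}, applied to $\partial_2U$, gives
\[
\partial_2U(re_{-\varphi})=\sqrt{\frac\pi{2r}}\,e^{-r}\big(a(-\varphi)\sin\varphi+O(1/r)\big).
\]
By \eqref{eq:cstar} and \eqref{eq:xi}, we deduce that
\[
2\sin\delta\;W_{(0,\zeta\rho)}(\bar z)=(1+O(\zeta))\,\sqrt\pi\,c^*e^{-e_{\omega^*}\cdot z}\int_{\xi_0}^{\xi_{\zeta\rho}}e^{-\xi^2}d\xi .
\]
Eventually $\xi_{\zeta\rho}\ge c\zeta\sqrt\rho$, so this equals $(1+O(\zeta)+o(1))M$.

For $s\ge\zeta\rho$, fix $\tau\in(\omega^*,\theta)$. By \eqref{eq:bound} and \eqref{eq:fle1}, $|\partial_2U(x)|\le Ce^{-e_{-\tau}\cdot x}$ when $x_2\le-1$. Hence
\[
|W_{(\zeta\rho,\infty)}(\bar z)|\le\frac{C}{\lambda(\tau)}\,e^{-\rho(\cos(\omega-\tau)+\zeta\lambda(\tau))}.
\]
The function $\tau\mapsto\cos(\omega^*-\tau)+\zeta\lambda(\tau)$ equals $1$ at $\omega^*$ and has a positive derivative there. For $\tau$ close enough to $\omega^*$, the last bound is thus $O(e^{-(1+c)\rho})=o(M)$. Letting $\zeta\to0$ completes the proof.
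\end{proof}

\begin{thebibliography}{99}

\bibitem{EF} P.~A. Ernst and S.~Franceschi. Asymptotic behavior of the occupancy density for obliquely reflected Brownian motion in a half-plane and Martin boundary. \emph{Ann. Appl. Probab.} 31, 2021. arXiv:2004.06968.

\bibitem{Fr} S.~Franceschi. How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey. arXiv:2606.06187, 2026.

\bibitem{FK} S.~Franceschi and I.~Kourkova. Asymptotic expansion of stationary distribution for reflected Brownian motion in the quarter plane via analytic approach. \emph{Stoch. Syst.} 7, 2017.

\bibitem{FKP} S.~Franceschi, I.~Kourkova and M.~Petit. Asymptotics for the Green's functions of a transient reflected Brownian motion in a wedge. \emph{Queueing Syst.} 108:321--382, 2024. Statement numbers refer to arXiv:2310.02673.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

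\bibitem{HR} J.~M. Harrison and M.~I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9, 1981.

\bibitem{Ig} I.~Ignatiouk-Robert. Martin boundary of a reflected random walk on a half-space. \emph{Probab. Theory Related Fields} 148, 2010.

\bibitem{IKR} I.~Ignatiouk-Robert, I.~Kourkova and K.~Raschel. Reflected random walks and unstable Martin boundary. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60:549--587, 2024.

\bibitem{Ka} S.~N. Karp. A convergent `farfield' expansion for two-dimensional radiation functions. \emph{Comm. Pure Appl. Math.} 14, 1961.

\bibitem{Ke} J.~B. Keller. Oblique derivative boundary conditions and the image method. \emph{SIAM J. Appl. Math.} 41, 1981.

\bibitem{Ma} V.~A. Malyshev. Asymptotic behavior of the stationary probabilities for two-dimensional positive random walks. \emph{Siberian Math. J.} 14, 1973.

\bibitem{Po} H.~Poritsky. On the boundary condition $\partial u/\partial n+au=0$ for harmonic functions. \emph{Bull. Amer. Math. Soc.} 44, 1938.

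\bibitem{TW} L.~M. Taylor and R.~J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. \emph{Probab. Theory Related Fields} 96, 1993.

\bibitem{VW} S.~R.~S. Varadhan and R.~J. Williams. Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} 38, 1985.

\end{thebibliography}

\end{document}
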